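# Sharp bounds on the size and growth rate of phase separation in a Landau Fermi liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study Coulomb-frustrated phase separation in a Fermi liquid with a general Fermi surface, Landau function and collision integral. I prove that the growth rate has a single maximum as a function of wave number. Given the static energy of a density wave, the Drude weight and the dc resistivity, I then determine, up to its boundary, the set of all possible positions and heights of this maximum. The selected wave number lies between the static optimum and the Cahn value, and it sets an explicit upper limit on the growth rate. Every point inside these bounds is realized by a liquid with five Landau parameters.

&nbsp;

Holes doped into an antiferromagnet tend to segregate, and their Coulomb repulsion limits the segregation to finite distances [1]. The resulting equilibrium patterns have been studied at length [2]. The early dynamics is summarized by two numbers: the wave number $q_*$ of the fastest growing density wave, which fixes the initial size of the hole rich regions, and its growth rate $\Gamma_*$. Both depend on how the carriers move, and in the cuprates neither the Landau function nor the collision integral is well known.

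Pethick and Ravenhall [3] studied the growth of fluctuations in an unstable three dimensional Fermi liquid, a problem since developed extensively for nuclear matter [4]. Castro Neto [5] treated two dimensions. For a circular Fermi surface with Landau parameters $F_0$ and $F_1$, he found the growth rate in the hydrodynamic and collisionless limits, and a threshold wave number set by the Coulomb force. Klein *et al.* [6] followed the critical modes for one Landau parameter of any order, or for $F_0$ and $F_1$ together, and studied impurity scattering. Continued fractions give the response of a circular Fermi surface with many harmonics [7], and a growing mode is known to survive collisions of any strength in a Vlasov–Boltzmann mixture [8]. For diffusive kinetics $q_*$ follows from Cahn's theory [9], and particular models of slow relaxation or viscoelasticity shift it [10]. To my knowledge, all determinations of $q_*$ and $\Gamma_*$ rest on a specific kinetic model.

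In this paper I find what can be said about these two numbers without choosing such a model. The main results are the uniqueness of the fastest growing wave number, the bounds (20) and (21), and a proof that these bounds cannot be improved. The tools come from other problems. The reduction to a self-adjoint problem that is monotone in the growth rate is familiar from plasma stability [11], and the variational treatment of even and odd distortions from transport theory [12]. The integral representation (11) is analogous to the one for effective diffusivities [13].

I write the deviation from equilibrium as $\delta n_{\mathbf p}=(-\partial n^0/\partial\varepsilon)\,u_{\mathbf p}\,e^{i\mathbf q\cdot\mathbf r}$, with the direction of $\mathbf q$ fixed, and use the scalar product

$$
\langle u,u'\rangle=\int\frac{d^2p}{(2\pi)^2}\left(-\frac{\partial n^0}{\partial\varepsilon}\right)\bar u_{\mathbf p}\,u'_{\mathbf p}. \tag{1}
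$$

The temperature may be zero or finite, and $\mathbf p$ may include band and spin indices. The density fluctuation is $\rho=\langle 1,u\rangle$ and the density of states is $N=\langle1,1\rangle$. The linearized Landau equation [14] is

$$
\partial_tu=Lu=-(iqV+C)\phi,\qquad \phi=H_qu=Hu+U(q)\,\rho\,1 . \tag{2}
$$

Here $V$ multiplies by the velocity component $v_{\mathbf p}$ along $\mathbf q$, $C$ is the collision operator, and $H$ is the identity plus the integral operator whose kernel is the Landau function. The nonlocal part of the interaction is

$$
U(q)=\frac{\kappa}{q}+gq^2,\qquad \kappa=\frac{2\pi e^2}{\epsilon}, \tag{3}
$$

where $\epsilon$ is the dielectric constant and $g>0$ is the usual cost of density gradients.

I make three assumptions.

(i) $H$ and $C$ are bounded and self-adjoint, and they commute with the inversion $P:\mathbf p\to-\mathbf p$. Collisions conserve particles and do not lower the entropy, so $C1=0$ and $C\ge0$.

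(ii) The velocity $v_{\mathbf p}$ is bounded, odd, and nonzero almost everywhere.

(iii) The liquid is stable at fixed density: $\langle u,Hu\rangle\ge c\|u\|^2$ for some $c>0$ whenever $\rho=0$.

For a circular Fermi surface, (iii) is the Pomeranchuk condition $F_l>-1$ for $l\ge1$. Rotational symmetry, momentum conservation and weak interactions are not assumed.

It is convenient to separate the density from the other distortions. Let $Q$ project onto the functions orthogonal to $1$. By (iii), $QHQ$ has a bounded inverse on these functions. I call it $G$ and set $G1=0$. Then $G\ge Q/\|H\|$, and $G=H^{-1}$ on odd functions.

The even function $w=(1-GH1)/N$ satisfies $\langle1,w\rangle=1$ and $QHw=0$. It is the distortion of lowest energy with unit density, and $Hw=(\partial\mu/\partial n)\,1$. I define

$$
a_0=-\frac{\partial\mu}{\partial n},\qquad a(q)=a_0-U(q). \tag{4}
$$

Since $Q\phi=QH(u-\rho w)$ and $H_qw=-a\,1$, we have

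$$
u=\rho w+G\phi,\qquad \langle w,\phi\rangle=-a\rho . \tag{5}
$$

Conversely, any pair $(\rho,\phi)$ that obeys the second relation defines through the first a function $u$ with $H_qu=\phi$. Indeed, $H_qu-\phi$ is then orthogonal both to $w$ and to the range of $Q$.

The energy form $E(u)=\langle u,H_qu\rangle$ satisfies

$$
E=\langle\phi,G\phi\rangle-a|\rho|^2,\qquad \frac{dE}{dt}=-2\langle\phi,C\phi\rangle\le0 . \tag{6}
$$

For $a<0$ this keeps every solution bounded. For $a=0$ it bounds $G\phi$, and hence $\dot\rho=-iq\langle v,\phi\rangle$, so the growth is at most linear. Exponential growth therefore requires $a>0$.

The minimum of $U$ is at $q_0$ and has the value $a_c$, where

$$
q_0=\left(\frac{\kappa}{2g}\right)^{1/3},\qquad a_c=3gq_0^2 . \tag{7}
$$

From now on I take $a_0>a_c$, so that $a(q)>0$ in a finite band of wave numbers.

Consider a solution proportional to $e^{\lambda t}$ with $\lambda>0$. By (5), Eq. (2) becomes $(\lambda G+C+iqV)\phi=-\lambda\rho w$. Its odd part gives $\phi_o=-iq(\lambda G+C)^{-1}V\phi_e$. With $x=q^2$, its even part is then

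$$
(M+xK)\phi_e=-\rho w,\qquad M=G+\frac{C}{\lambda},\qquad K=V(\lambda^2G+\lambda C)^{-1}V . \tag{8}
$$

Both $M$ and $K$ are bounded nonnegative operators on even functions, and neither depends on $q$.

Because $\langle1,K1\rangle>0$, every even function has a unique decomposition $\psi=\alpha1+\psi'$ with $\langle K1,\psi'\rangle=0$. Since $M1=0$,

$$
\langle\psi,(M+xK)\psi\rangle=x|\alpha|^2\langle1,K1\rangle+\langle\psi',(M+xK)\psi'\rangle . \tag{9}
$$

Let $M'$, $K'$ and $w'$ be the projections of $M$, $K$ and $w$ on the hyperplane of functions $\psi'$. The condition on $\psi'$ fixes its component along $1$ in terms of $Q\psi'$, and $M\ge Q/\|H\|$. Hence $M'$ is bounded below by a positive constant, and $M+xK$ has a bounded inverse. A nonzero mode must therefore have $\rho\ne0$, and the second relation in (5) gives the exact dispersion relation

$$
S(\lambda,x)=a,\qquad S(\lambda,x)=\langle w,(M+xK)^{-1}w\rangle . \tag{10}
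$$

The dependence of $S$ on $x$ is strongly constrained. The function $S$ is the maximum over even $\psi$ of $2\,\mathrm{Re}\langle w,\psi\rangle-\langle\psi,(M+xK)\psi\rangle$. By (9), the maximizations over $\alpha$ and $\psi'$ separate. They give $1/(x\langle1,K1\rangle)$ and $\langle w',(M'+xK')^{-1}w'\rangle$. The spectral theorem for the nonnegative operator $M'^{-1/2}K'M'^{-1/2}$ then yields

$$
S(\lambda,x)=\frac{\lambda}{\sigma(\lambda)\,x}+\int_0^\infty\frac{d\nu_\lambda(\tau)}{1+\tau x}, \tag{11}
$$

where $\nu_\lambda$ is a finite nonnegative measure of bounded support.

The coefficient $\sigma(\lambda)=\lambda\langle1,K1\rangle=\langle v,(\lambda H^{-1}+C)^{-1}v\rangle$ is the uniform conductivity along $\mathbf q$ at frequency $i\lambda$, in units of $e^2$. Its inverse is a minimum over odd functions,

$$
\frac1{\sigma(\lambda)}=\min_{\langle v,\psi\rangle=1}\Big[\lambda\langle\psi,H^{-1}\psi\rangle+\langle\psi,C\psi\rangle\Big]\ \ge\ \frac{\lambda}{D}+R . \tag{12}
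$$

The inequality follows by taking the infimum of each term separately. Here $D=\langle v,Hv\rangle$ is the Drude weight and $R=1/\sigma(0^+)$ is the dc resistivity. A Galilean invariant liquid has $D=n/m$ and $R=0$.

Define $B(\lambda)=\lambda^2/D+R\lambda$, and let subscripts denote partial derivatives. Equations (11) and (12) give, term by term,

$$
xS\ge B(\lambda),\qquad -x^2S_x\ge B(\lambda),\qquad (xS)_x\ge0,\qquad S_{xx}>0 . \tag{13}
$$

These four inequalities hold for every liquid that satisfies (i)–(iii).

I now show that (10) has exactly one positive root when $a>0$. The function $S$ is smooth for $\lambda,x>0$. With $\psi=(M+xK)^{-1}w$ and $\chi=(\lambda^2G+\lambda C)^{-1}V\psi$,

$$
S_\lambda=\frac{\langle\psi,C\psi\rangle}{\lambda^2}+x\,\langle\chi,(2\lambda G+C)\chi\rangle>0, \tag{14}
$$

because $\chi$ is odd and, by (ii), nonzero. The first inequality in (13) shows that $S\to\infty$ as $\lambda\to\infty$.

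For the opposite limit, note that $1/S$ is the minimum of $\langle\psi,(M+xK)\psi\rangle$ subject to $\langle w,\psi\rangle=1$. Suppose that $1/S$ stayed bounded as $\lambda\to0$. The minimizers would be bounded in norm, since $G$ controls $Q\psi$ and the constraint controls the remaining component. They would also obey

$$
x\|V\psi\|^2\le\frac{\lambda^2\|G\|+\lambda\|C\|}{S}\to0 .
$$

A weak limit would then have $V\psi=0$ and $\langle w,\psi\rangle=1$, which contradicts (ii). Thus $S$ increases from zero to infinity, and (10) has a unique positive root $\Gamma(q)$.

No other solution grows, with or without oscillation. To see this, let $u_*$ be the mode just found, normalized to $\rho=1$, and let $\phi_*=H_qu_*$. Write $[u,u']=\langle u,H_qu'\rangle$. From $PV=-VP$ one obtains the reciprocity relation $[Pu,Lu']=[PLu,u']$. Therefore $[Pu_*,u(t)]$ is proportional to $e^{\Gamma t}$ for every solution $u(t)$.

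By (6), $E(u_*)=-\langle\phi_*,C\phi_*\rangle/\Gamma\le0$. The odd part $u_o$ of $u_*$ is nonzero, so $[Pu_*,u_*]=E(u_*)-2E(u_o)<0$. Every solution can thus be written as

$$
u(t)=\frac{[Pu_*,u(0)]}{[Pu_*,u_*]}\,e^{\Gamma t}u_*+y(t),\qquad [Pu_*,y(t)]=0 . \tag{15}
$$

If $C\phi_*\neq0$, set $\zeta=Pu_*$. If $C\phi_*=0$, then $LPu_*=-\Gamma Pu_*$, so $[u_*,y(t)]$ decays by reciprocity, and I set $\zeta=u_*+Pu_*$. In both cases $E(\zeta)<0$, $\langle1,\zeta\rangle\ne0$, and $[\zeta,y(t)]$ is bounded. Writing $y=\alpha\zeta+y'$ with $\langle1,y'\rangle=0$ gives

$$
E(y)=E(y')+|\alpha|^2|E(\zeta)|+2\,\mathrm{Re}\big(\bar\alpha\,[\zeta,y]\big). \tag{16}
$$

The left side cannot increase, and $E(y')\ge c\|y'\|^2$. Hence $\alpha$ and $y'$ are bounded. The remainder $y(t)$ in (15) therefore stays bounded for all $t\ge0$.

Two properties of the rate follow at once. First, (10) and (13) give

$$
\frac{\Gamma^2}{D}+R\,\Gamma\le q^2a(q). \tag{17}
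$$

The ideal hydrodynamic rate $q\sqrt{Da}$ found in Ref. [5] and the diffusive rate $q^2a/R$ are thus upper bounds at any mean free path.

Second, collisions act on the two parities in opposite ways. Increasing $C$ on even functions raises $M$, lowers $S$, and so raises $\Gamma$. Increasing $C$ on odd functions lowers $K$, and so lowers $\Gamma$. Head-on collisions in two dimensions relax only even distortions [15], so they can only accelerate phase separation.

I turn now to the size of the unstable regions. Regard $a$ and $\Gamma$ as functions of $x$, with primes denoting derivatives. By (14), $\Gamma$ is smooth inside the unstable band. By (17), it vanishes at both ends. Differentiating (10) gives

$$
S_\lambda\,\Gamma'=a'-S_x,\qquad\text{and, wherever }\Gamma'=0,\qquad S_\lambda\,\Gamma''=a''-S_{xx}. \tag{18}
$$

The function $a=a_0-\kappa x^{-1/2}-gx$ is concave, and $S_{xx}>0$. Every stationary point of $\Gamma$ is therefore a strict maximum. Two maxima would have a minimum between them, so *there is exactly one stationary point*. The rate rises up to a single wave number $q_*$ and falls beyond it.

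At this point $a=S$ and $a'=S_x$. The second and third inequalities in (13) become conditions on the static function $a$ alone:

$$
B(\Gamma_*)\le-x^2a',\qquad (xa)'\ge0 . \tag{19}
$$

For the interaction (3),

$$
-x^2a'=gq\,(q^3-q_0^3),\qquad (xa)'=a_0-\frac{\kappa}{2q}-2gq^2 .
$$

Since $B(\Gamma_*)>0$, the first condition forces $q_*>q_0$. For $q\ge q_0$, $(xa)'$ decreases from the positive value $a_0-a_c$ and has a single zero $q_1$. This is the Cahn wave number, which maximizes $q^2a(q)$. I conclude that every liquid satisfying (i)–(iii) obeys

$$
q_0<q_*\le q_1,\qquad\text{where}\qquad \frac{\kappa}{2q_1}+2gq_1^2=a_0, \tag{20}
$$

and

$$
\frac{\Gamma_*^2}{D}+R\,\Gamma_*\le g\,q_*\,(q_*^3-q_0^3). \tag{21}
$$

The window (20) contains no kinetic information at all. For example, at $a_0=2a_c$ the unstable band is approximately $0.34<q/q_0<2.26$, while the selected wave number must lie between $q_0$ and about $1.64\,q_0$.

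The bound (21) does not contain the depth of the quench $a_0$. It is stronger than (17) whenever $q_*<q_1$, and it shows that a pattern with a period close to the static optimum $2\pi/q_0$ can only grow slowly.

It remains to show that (20) and (21) are the best possible bounds. For this I specialize to a circular Fermi surface at zero temperature. On the harmonic $\cos l\theta$, the operators $H$ and $C$ have eigenvalues $1+F_l$ and $\gamma_l$, with $\gamma_0=0$. Then $w=1/N$ and

$$
a_0=-\frac{1+F_0}{N},\qquad D=\frac{Nv_F^2(1+F_1)}{2},\qquad R=\frac{2\gamma_1}{Nv_F^2}. \tag{22}
$$

With $\phi=\phi_0+2\sum_{l\ge1}\phi_l\cos l\theta$ and $z_l=\gamma_l+\lambda/(1+F_l)$, the mode equation reads

$$
iqv_F\phi_1=-\frac{\lambda\rho}{N},\qquad z_l\phi_l+\frac{iqv_F}{2}(\phi_{l-1}+\phi_{l+1})=0\quad(l\ge1).
$$

Let $1/W_l$ be the corner element of the inverse of this tridiagonal system, restricted to harmonics of order $l$ and higher. Multiplying $\phi_l$ by $i^l$ turns the matrix into a positive diagonal plus a real antisymmetric part. The inverse therefore exists, and $W_l>0$. Eliminating one row at a time and using $\phi_0=-\rho S$ gives a continued fraction of the kind used in Ref. [7]:

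$$
S=\frac{B(\lambda)}{x}+\frac{\lambda}{2NW_2},\qquad W_l=z_l+\frac{X}{W_{l+1}},\qquad X=\frac{v_F^2x}{4}. \tag{23}
$$

As a check, take $F_l=0$ for $l\ge2$, with rates $\gamma_e$ and $\gamma_o$ for the even and odd harmonics of order $l\ge2$. Then $W_4=W_2$, and (10) becomes

$$
Na\,q^2v_F^2=\Gamma\left[2z_1+z_o\left(\sqrt{1+\frac{q^2v_F^2}{z_ez_o}}-1\right)\right],\qquad z_{e,o}=\Gamma+\gamma_{e,o}, \tag{24}
$$

with $z_1$ evaluated at $\lambda=\Gamma$. Without collisions this is the dispersion relation solved in Ref. [5]. For $\gamma_1=0$ and $\gamma_e\to\infty$ it gives the hydrodynamic rate of that paper.

Now fix $a_0>a_c$, $D>0$ and $R\ge0$. Choose any pair $(q_*,\Gamma_*)$ with $\Gamma_*>0$ that satisfies (20) and (21) strictly. I will construct a liquid whose maximum is exactly at this point.

Take any $N$ and $v_F$, and determine $F_0$, $F_1$ and $\gamma_1$ from (22). Set $\gamma_l=0$ for $l\ge2$ and $F_l=0$ for $l\ge5$. Then $W_5=(\lambda+\sqrt{\lambda^2+v_F^2x})/2$, and $F_2$, $F_3$, $F_4$ remain free.

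Let $J(x)=a(x)-B(\Gamma_*)/x$. At $x=q_*^2$, the strict form of (19) says that $J'<0$ and $(xJ)'>0$. Hence $J>0$, and $\vartheta=-xJ'/J$ lies strictly between 0 and 1. By (23), the conditions $S=a$ and $S_x=a'$ at $(\lambda,x)=(\Gamma_*,q_*^2)$ are equivalent to

$$
W_2=\Omega,\qquad x\,\partial_xW_2=\vartheta\,\Omega,\qquad\text{where}\qquad \Omega=\frac{\Gamma_*}{2NJ}>0 . \tag{25}
$$

With $\eta=1/z_4$ we have

$$
W_2=z_2+\cfrac{X}{z_3+\cfrac{\eta X}{1+\eta X/W_5}},
$$

which is smooth in $\eta$ near zero. At $\eta=0$, Eqs. (25) read $z_2+X/z_3=\Omega$ and $X/z_3=\vartheta\Omega$. Their solution is

$$
z_2=(1-\vartheta)\,\Omega>0,\qquad z_3=\frac{X}{\vartheta\,\Omega}>0, \tag{26}
$$

and their Jacobian with respect to $(z_2,z_3)$ is $-X/z_3^2\neq0$. By the implicit function theorem, a solution with positive $z_2$ and $z_3$ persists for small $\eta>0$.

Setting $1+F_l=\Gamma_*/z_l$ for $l=2,3,4$ defines a liquid that satisfies (i)–(iii). By (10) and (18), its growth rate equals $\Gamma_*$ at $q_*$ and is stationary there. This stationary point is the unique maximum. Thus *every interior point of the region defined by (20) and (21) is attained*, and no further inequality involving only $a(q)$, $D$ and $R$ can shrink that region. When $R=0$ the construction needs no collisions.

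The boundary has a simple meaning. A viscous or viscoelastic fluid, obtained from (23) for $\gamma_3\to\infty$, turns (21) into an equality. If the viscosity also vanishes, $\gamma_2\to\infty$, one reaches the corner $q_*=q_1$.

These results also clarify the length found in Ref. [5]. That model has $g=0$, and the instability requires $q>q_c=\kappa/a_0$. Then $a'>0>S_x$, so by (18) the rate increases with $q$ throughout the band, whatever the Landau function and the collisions. No size is selected, and $2\pi/q_c$ is only the longest unstable wavelength. For any $g>0$ that allows an instability, $q_c<\kappa/a_c=2q_0/3$. The selected wavelength is therefore always less than two thirds of $2\pi/q_c$.

The derivation of (19) uses neither the dimension nor the form (3). It holds at every stationary point of $\Gamma$ for any smooth $U(q)$, and there is at most one such point whenever $U$ is convex in $q^2$. This covers the three dimensional Coulomb interaction. It also covers a stack of planes with spacing $d$, for which $\kappa/q$ is replaced by $(2\kappa/d)\sum_j[q^2+(q_z+2\pi j/d)^2]^{-1}$ at fixed $q_z$. On a square lattice $D$ and $R$ are isotropic, so (20) and (21) are the same in all directions of $\mathbf q$.

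All these statements are exact for Eq. (2). Their physical range is that of the equation: the linear stage of the instability, zero magnetic field, $q\ll p_F$, and nonlocal interactions that couple only to the density.

In conclusion, an unstable Landau Fermi liquid selects a single wavelength in each direction, for any Fermi surface, Landau function and collision integral that satisfy (i)–(iii). This wavelength lies between $2\pi/q_1$ and $2\pi/q_0$, both fixed by static quantities, and its growth rate is limited by (21). Since every point inside these bounds is realized, they are the complete set of constraints that the static energy, the Drude weight and the resistivity place on the selected size and rate.

&nbsp;

[1] V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990); V. J. Emery and S. A. Kivelson, Physica C **209**, 597 (1993).

[2] R. Jamei, S. Kivelson and B. Spivak, Phys. Rev. Lett. **94**, 056805 (2005); C. Ortix, J. Lorenzana and C. Di Castro, arXiv:0905.1739.

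[3] C. J. Pethick and D. G. Ravenhall, Ann. Phys. (N.Y.) **183**, 131 (1988).

[4] Ph. Chomaz, M. Colonna and J. Randrup, Phys. Rep. **389**, 263 (2004).

[5] A. H. Castro Neto, *Landau theory of phase separation in cuprates*, arXiv:cond-mat/9410005.

[6] A. Klein, D. L. Maslov, L. P. Pitaevskii and A. V. Chubukov, arXiv:1908.04800.

[7] K. G. Nazaryan and L. Levitov, arXiv:2111.09878; J. Hofmann and S. Das Sarma, arXiv:2208.13797.

[8] R. Esposito, Y. Guo and R. Marra, Commun. Math. Phys. **296**, 1 (2010).

[9] J. W. Cahn, Acta Metall. **9**, 795 (1961).

[10] K. Binder, H. L. Frisch and J. Jäckle, J. Chem. Phys. **85**, 1505 (1986); A. Onuki and T. Taniguchi, J. Chem. Phys. **106**, 5761 (1997).

[11] G. Laval, C. Mercier and R. Pellat, Nucl. Fusion **5**, 156 (1965); Z. Lin and W. Strauss, arXiv:physics/0702023.

[12] J. M. Ziman, *Electrons and Phonons* (Oxford University Press, 1960); A. Lucas and S. A. Hartnoll, arXiv:1706.04621.

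[13] M. Avellaneda and A. J. Majda, Phys. Rev. Lett. **62**, 753 (1989).

[14] G. Baym and C. Pethick, *Landau Fermi-Liquid Theory* (Wiley, New York, 1991).

[15] P. J. Ledwith, H. Guo and L. Levitov, arXiv:1905.03751.
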